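# Slow baths and the fluctuation-dissipation plot of short-range glassy systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the overlap distribution of a short-range system can be read from its global correlation and response. The system is any Ising model with finite-range, independent random interactions, in any dimension and at any positive temperature $T$. It is perturbed by slow local fields of arbitrarily small strength, kept at temperatures $T/m_1>\dots>T/m_K$. For almost every choice of the strengths, the points of the fluctuation-dissipation plot taken on the $K$ time scales approach a curve computed from equilibrium overlaps. The fluctuation-dissipation ratio $X(q)$ and the cumulative overlap distribution $x(q)$ of the perturbed Gibbs measure satisfy $\int|X-x|\,dq\le5\max_k(m_{k+1}-m_k)$. The time scales needed do not grow with the volume. The relation $X=x$ of Franz, Mézard, Parisi and Peliti thus becomes a theorem for weakly driven systems, with no assumption of mixing, of factorization, or of the existence of $X$.

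## I. Introduction

The low-temperature phase of a mean-field spin glass is described by the distribution $P(q)$ of the overlap between two equilibrium configurations [1]. An experiment cannot sample this distribution, because a glass does not equilibrate and its configurations cannot be recorded. One can instead measure the autocorrelation $C$ and the integrated response $\chi$. In solvable models, slow dynamics makes $\chi$ a function of $C$, and the slope $-X(C)$ of this plot defines the fluctuation-dissipation ratio [2].

Franz, Mézard, Parisi and Peliti (FMPP) argued that short-range interactions tie the two descriptions together [3]:

$$X(q)=x(q)\equiv\int_{-1}^q P(q')\,dq'.\tag{1}$$

Their idea is that the free-energy density relaxes even when the system does not. Its derivatives with respect to weak random $p$-spin couplings can then be computed in two ways, and this equates the moments of $P$ and of $dX/dq$.

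The argument rests on assumptions about the dynamics. The limit defining $X$ must exist. Multi-spin responses must also factorize into global two-point functions uniformly in time, although local correlations in aging systems fluctuate strongly [4]. Later extensions follow the same strategy [5]. To our knowledge, no proof of (1) for the global functions of a general short-range system has been published.

Another way to probe a glass is to couple it to slow thermometers [6], or to several slow baths at different temperatures [7]. Contucci, Corberi, Kurchan and Mingione [8] studied this "multibath" setting, and we use their model. They derived its stationary measure by assuming that each set of variables equilibrates before the slower ones move, on time scales that may diverge with the volume. They also argued from [3] that a finite-dimensional system with Parisi statics should take on the temperatures of the baths. Rigorous adiabatic results concern diffusions satisfying log-Sobolev inequalities [9] and finite Markov chains [10]. They give no control of a glassy phase that is uniform in the volume.

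In this paper we prove (1) in the multibath setting for all finite-range Ising systems with independent disorder. The result strengthens that of [3] in three ways. It needs no hypothesis on the long-time dynamics. It locates individual points of the global plot, where [3] matches moments. Its perturbation couples only to single spins. The perturbation is a weak drive, however, and we make no claim about a system that ages with no bath attached.

The difficulty is that the volume may diverge before the time scales do. The spins then need not sample the finite-volume Gibbs measure, and the force on the slow fields depends on which pure states they occupy. Moreover, with several temperatures the free energy is no longer a Lyapunov function, so the classical argument [11] does not apply to the fields. We use the fact that every possible force is approximately a supporting slope of one convex function. This suffices to exclude stationary currents and metastability at each level.

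Sect. II defines the dynamics and Sect. III the equilibrium quantities. Sect. IV states the results and proves the dynamical one. Sect. V treats vanishing perturbations and gives finite-range models whose plot approaches Parisi's curve. Sect. VI proves the static estimate, which also gives ultrametricity. Sect. VII collects some comments. Two appendices prove the equilibration property.

## II. Off-equilibrium dynamics

Consider spins $S_x=\pm1$ on a $d$-dimensional torus with $N=L^d$ sites, and

$$\beta H_0(S)=-\sum_x J_x(S_{x+B}).\tag{2}$$

Here $B\ni0$ is a finite subset of $\mathbb Z^d$. The $J_x$ are independent, identically distributed random functions on $\{\pm1\}^B$ with $E\|J_x\|_\infty<\infty$. This includes the Edwards-Anderson model, with or without a field, and translation-invariant models without disorder.

Fix numbers $0=m_0<m_1<\dots<m_K<m_{K+1}=1$ and strengths $a_k>0$, and put

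$$w_k=m_{k+1}-m_k,\qquad \mu=\max_{0\le k\le K}w_k,\qquad \epsilon^2=\sum_k a_k^2 .$$

Each site carries real variables $g_{1,x},\dots,g_{K,x}$. We write $h_k=\sum_{l\le k}a_lg_l$, with $h_0=0$. The spin $S_x$ flips at rate $c_x=1/(1+e^{\Delta_x})$, where $\Delta_x$ is the resulting change of $\beta H_0-h_K\cdot S$. The fields obey

$$\tau_k\,dg_k=(-g_k+m_ka_kS)\,dt+\sqrt{2\tau_k}\,dW_k,\tag{3}$$

with independent Brownian motions $W_{k,x}$. Thus $g_{k,x}$ is an overdamped oscillator with relaxation time $\tau_k$ and temperature $T/m_k$.

The initial spin configuration is arbitrary and may depend on $J$. The initial fields are standard Gaussians, independent of each other and of $(J,S(0))$. We set $S(t)=0$ for $t<0$. Solving (3) gives

$$g_k=\xi_k+m_ka_ky_k,\qquad y_k(t)=\int_0^\infty e^{-s}S(t-s\tau_k)\,ds,\tag{4}$$

where the $\xi_{k,x}$ are independent stationary Ornstein-Uhlenbeck processes with covariance $e^{-|t-t'|/\tau_k}$.

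The global correlation is $C(t,t')=N^{-1}E[S(t)\cdot S(t')]$, where $E$ averages over all randomness. The integrated response is $\chi(t,t')=N^{-1}\sum_x\partial_\lambda E S_x(t)|_{\lambda=0}$, where $\lambda$ is added to $h_{K,x}$ during $[\max(t',0),t]$. This is the normalization of [3]. We measure both on the time scale of each bath:

$$C_k=\int_0^\infty e^{-s}\,\overline{C(t,t-s\tau_k)}\,ds,\qquad \chi_k=\int_0^\infty e^{-s}\,\overline{\chi(t,t-s\tau_k)}\,ds.\tag{5}$$

The bar is the average over $t$ in an observation window $[t_w,t_w+t_{\rm obs}]$.

Tilting the law of $\xi_{k,x}$ by $e^{\lambda\xi_{k,x}(t)-\lambda^2/2}$ shifts its value at time $t'$ by $\lambda e^{-|t-t'|/\tau_k}$. The spins feel $\xi_k$ only as an external field $a_k\xi_k$. Differentiating at $\lambda=0$ therefore gives $N^{-1}\overline{E[\xi_k\cdot S]}=a_k\chi_k$. Together with (4), this yields the exact identity

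$$N^{-1}\,\overline{E[g_k\cdot S]}=a_k(\chi_k+m_kC_k).\tag{6}$$

We call a sequence of systems, with fixed $a_k$ and $m_k$, a *slow sequence* if

$$L\to\infty,\qquad\tau_K\to\infty,\qquad\tau_k/\tau_{k+1}\to\infty,\qquad t_{\rm obs}/\tau_1\to\infty .$$

No relation is imposed among these limits, so the thermodynamic limit may be taken first. The waiting time $t_w\ge0$ and the initial spins may vary freely along the sequence.

## III. Equilibrium

Let $z$ have the standard Gaussian law $\gamma$, and define

$$(\mathcal T_{m,s}V)(h)=\frac1m\log E_z\,e^{mV(h+\sqrt s\,z)}.\tag{7}$$

These operators form a semigroup in $s$. They preserve convexity and the bound $|\partial_xV|\le1$. Write $D$ for relative entropy and let $p^*(dg)\propto e^{mV(h+ag)}\gamma(dg)$. For any law $p$ of finite relative entropy,

$$(\mathcal T_{m,a^2}V)(h)=\int V(h+ag)\,p(dg)-\frac1mD(p\|\gamma)+\frac1mD(p\|p^*).\tag{8}$$

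Dropping the last term gives the Gibbs variational inequality.

The static counterpart of the baths is the nested free energy [8,12]

$$V_K(h)=\log\sum_Se^{-\beta H_0(S)+h\cdot S},\qquad V_{k-1}=\mathcal T_{m_k,a_k^2}V_k.\tag{9}$$

We write $V_k^\Lambda$ for the same functions in a cube $\Lambda$ with free boundary conditions.

Cutting the system into cubes changes $V_K$, and hence $V_0$, by at most the sum of the $\|J_x\|_\infty$ that are cut. For decoupled cubes $V_0$ is additive. By the law of large numbers, $V_0(0)/N$ and $V_0^\Lambda(0)/|\Lambda|$ converge in $L^1$ to the same constant $\mathcal P(a)$. This function is convex in $a=(a_1,\dots,a_K)$, so it is differentiable almost everywhere. We call a point of differentiability *regular*.

At fixed $J$, let $\langle\cdot\rangle$ be the average over the nested measure

$$e^{-\beta H_0(S)+h_K\cdot S-V_K(h_K)}\prod_{k=1}^Ke^{m_k[V_k(h_k)-V_{k-1}(h_{k-1})]}\gamma(dg_k).\tag{10}$$

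Let $\langle\cdot\rangle_k$ and $\mathrm{Cov}_k$ be conditioned on $g_1,\dots,g_k$. Differentiating (9) gives $M_k\equiv\langle S\rangle_k=\nabla V_k(h_k)$ and

$$\nabla^2V_K=\mathrm{Cov}_K(S),\qquad \nabla^2V_{k-1}=\langle\nabla^2V_k\rangle_{k-1}+m_k\mathrm{Cov}_{k-1}(M_k).\tag{11}$$

Gaussian integration by parts, followed by the trace of (11), gives

$$\langle g_k\cdot S\rangle_{k-1}=a_k\big\langle\Delta V_k+m_k|M_k|^2\big\rangle_{k-1}=a_k\Big\langle N-\sum_{l=k}^Kw_l|M_l|^2\Big\rangle_{k-1}.\tag{12}$$

Now $\partial_{a_k}V_0(0)=\langle g_k\cdot S\rangle$, and derivatives of convex functions converge wherever the limit is differentiable. At regular $a$, the limits $q_k=\lim_LN^{-1}E\langle|M_k|^2\rangle$ therefore exist for $1\le k\le K$, and

$$\Psi_k\equiv2\frac{\partial\mathcal P}{\partial(a_k^2)}=1-\sum_{l=k}^Kw_lq_l.\tag{13}$$

The $q_k$ are nondecreasing. We set $q_0=0$ and $q_{K+1}=q_{K+2}=1$. Let $x_*$ be the distribution function of $\sum_{k=0}^Kw_k\delta_{q_k}$. The associated static curve is the concave polygon

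$$\chi_*(q)=\int_q^1x_*(q')\,dq'=\Psi_k-m_kq\qquad(q_{k-1}\le q\le q_k).\tag{14}$$

These quantities belong to a Gibbs measure in weak random fields. Let $(\pi_\alpha)_{\alpha\in\mathbb N^K}$ be a Ruelle cascade with parameters $m_1,\dots,m_K$. Attach an independent standard Gaussian vector to each node of the tree. Let $h^\alpha$ be the sum of these vectors along the path to $\alpha$, weighted by $a_1,\dots,a_K$. The perturbed Gibbs measure is

$$G(S,\alpha)\propto\pi_\alpha\,e^{-\beta H_0(S)+h^\alpha\cdot S}.$$

We use the following standard facts [13]. The mean logarithm of its partition function is $EV_0(0)$. The paths of two replicas agree up to a depth $\kappa$, which equals $k$ with probability $w_k$. Given $\kappa=k$, the replicas are distributed as two samples of (10) that share $J,g_1,\dots,g_k$ and are otherwise conditionally independent.

By Jensen's inequality, the perturbation changes $V_0(0)/N$ by at most $\epsilon^2/2$. We denote by $x_L$ the distribution function of the overlap $Q=N^{-1}S^1\cdot S^2$ under $E\,G^{\otimes2}$.

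## IV. Perturbing with slow baths: the fluctuation-dissipation plot

**Theorem 1.** *Let $a$ be regular. Along any slow sequence, every limit point of $(C_k,\chi_k)_{k\le K}$ satisfies*

$$q_{k-1}\le C_k\le q_k,\qquad \chi_k=\int_{C_k}^1x_*(q)\,dq,\qquad k=1,\dots,K.\tag{15}$$

The second result, proved in Sect. VI, shows that $x_*$ describes the actual overlap.

**Theorem 2.** *Let $a$ be regular. Then $\limsup_LE\,G^{\otimes2}\big(|Q-q_\kappa|\big)\le4\mu$. In particular $\limsup_L\int_{-1}^1|x_L-x_*|\,dq\le4\mu$.*

To obtain (1), join the limit points $(C_1,\chi_1),\dots,(C_K,\chi_K)$ and the equal-time point $(1,0)$ by straight lines. Let $-X(q)$ be the slope of this plot, with $X=0$ for $q<C_1$. By (14) and (15), both $X$ and $x_*$ lie in $[m_k,m_{k+1}]$ between the $k$-th point and the next. On $[0,C_1)$ they differ by $m_1$. Hence $|X-x_*|\le\mu$ almost everywhere on $[0,1]$, and

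$$\limsup_{L\to\infty}\int_{-1}^1|X(q)-x_L(q)|\,dq\le5\mu.\tag{16}$$

This bound does not depend on the model, the dimension, the temperature or $\epsilon$.

The rest of the section proves Theorem 1.

**Equilibration.** Observe $(J,g,y,S)$ at a uniform time in the window, taking a uniform site as origin. By (4), all moments of the fields are bounded. Along a subsequence, these laws converge locally to a translation-invariant law on $\mathbb Z^d$, whose expectation we write $\mathbb E$. Let $\mathcal F_k$ be generated by $J,g_1,\dots,g_k$ on the whole lattice.

Call a field $v(t)$ *$k$-slow* if it is adapted, uniformly bounded, and Lipschitz in time with constant $O(1/\tau_k)$. Such a field can be included in the limit by passing to a further subsequence. Say that $M$ is a *$\rho$-slope* of $V$ at $h$ if

$$V(h+h')\ge V(h)+M\cdot h'-\rho\qquad\text{for all }h'.$$

**Proposition.** *There are functions $\rho_\Lambda(J)\ge0$, with $E\rho_\Lambda=o(|\Lambda|)$ for large cubes, such that almost surely and for every $k$:*

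*(i) $\mathbb E[S_\Lambda|\mathcal F_k]$ is a $\rho_\Lambda$-slope of $V_k^\Lambda$ at $h_k$. So is $\mathbb E[S_\Lambda|\mathcal F_k,v]$ if $v$ is $k$-slow.*

*(ii) The law $p_k$ of $g_{k,\Lambda}$ given $\mathcal F_{k-1}$ satisfies $D(p_k\|p_k^*)\le\rho_\Lambda$, where $p_k^*(dg)\propto e^{m_kV_k^\Lambda(h_{k-1}+a_kg)}\gamma(dg)$.*

The proof is in the appendices. For the remainder of this section all functions refer to a cube of volume $n$, and we drop the superscript $\Lambda$. The limit $n\to\infty$ is taken after the slow limit.

Let $F_k$ be an integrable function of $J,g_1,\dots,g_k$ in the cube, Lipschitz in the fields. Define $F_{l-1}=m_l^{-1}\log\int e^{m_lF_l}\gamma(dg_l)$ for $l=k,\dots,1$, and let $D_l=\mathbb ED(p_l\|\gamma)$. The variational inequality gives $\mathbb EF_{l-1}\ge\mathbb EF_l-D_l/m_l$. By (8) and (ii), the corresponding relation for $V_l(h_l)$ is an equality up to $o(n)$. Subtracting and summing over $l$ gives

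$$\mathbb E[F_0-V_0(0)]\ge\mathbb E[F_k-V_k(h_k)]-o(n).\tag{17}$$

We apply this inequality to three trial functions.

**The response.** Take $F_K=V_K(h_K+\lambda g_k)$, and let $e_k$ be the $k$-th unit vector. Then (i) and (17) give

$$\mathcal P(a+\lambda e_k)-\mathcal P(a)\ge\lambda\,\mathbb E[g_{k,0}S_0]$$

for both signs of $\lambda$. Since $a$ is regular, $\mathbb E[g_{k,0}S_0]=a_k\Psi_k$. By (6), in the limit

$$\chi_k+m_kC_k=\Psi_k .$$

The point $(C_k,\chi_k)$ thus lies on the line containing the $k$-th side of the polygon (14). It remains to show that it lies on that side.

**Upper bound on the correlation.** The idea is that a spin component which persists on the scale $\tau_k$ could be used to polarize a colder bath. The resulting gain cannot exceed the one allowed by the statics.

Along a subsequence, $s\mapsto\overline{C(t,t-|s|\tau_k)}$ has a weak-$*$ limit $c\in L^\infty(\mathbb R)$. Time shifts of order $\tau_k$ are negligible in the window average. Hence $\iint f(s)f(s')c(s-s')\,ds\,ds'$ is a limit of mean squares for every test function $f$, and $c$ is of positive type. By Bochner's theorem it has a continuous version, with $c(s)\le c(0)$. Since $C_k\to\int_0^\infty e^{-s}c(s)\,ds$, it suffices to prove $c(0)\le q_k$.

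Write $a_k=\mathsf a$, $m_k=m$ and $m_{k+1}=m'$. Fix $\theta>0$, let $\delta=\mathsf a^2(1-e^{-2\theta})$, and take

$$F_k=(\mathcal T_{m',\delta}V_k)(h_{k-1}+\mathsf ae^{-\theta}g_k).$$

Then $F_0$ is the nested free energy with variance $\delta$ moved from level $k$ to level $k+1$. By (13),

$$\lim_nn^{-1}\mathbb E[F_0-V_0(0)]=\tfrac12\delta\,w_kq_k+o(\delta).\tag{18}$$

This holds for $k=K$ as well, because $\mathcal T_{1,\delta}V_K=V_K+n\delta/2$.

We bound $F_k$ from below in the original dynamics. Put $t'=t-\theta\tau_k$ and

$$Y=\int_0^\theta e^{-s}S(t-s\tau_k)\,ds,\qquad u=\frac1\theta\int_\theta^{2\theta}S(t-s\tau_k)\,ds,\qquad v=\delta m'u-m\mathsf a^2Y.$$

The field $v$ is $k$-slow, and $u$ is known at time $t'$. By (3),

$$\mathsf ag_k(t)=\mathsf ae^{-\theta}g_k(t')+\sqrt\delta\,z+m\mathsf a^2Y,$$

where $z$ is standard Gaussian and independent of the past of $t'$. Apply the variational inequality to $\mathcal T_{m',\delta}$, with a trial Gaussian of mean $\sqrt\delta\,m'u$. This gives

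$$EF_k(t')\ge EV_k\big(h_{k-1}(t')+\mathsf ag_k(t)+v\big)-\tfrac12\delta m'E|u|^2 .$$

Average over $t$ and take the slow limit, in which $h_{k-1}(t')-h_{k-1}(t)\to0$ in $L^1$. By (i),

$$\mathbb EV_k(h_k+v)\ge\mathbb EV_k(h_k)+n\,\mathbb E[v_0S_0]-o(n).$$

Inserting these two bounds in (17) and using (18), we find

$$\tfrac12\delta w_kq_k+o(\delta)\ge\frac{\delta m'}\theta\int_\theta^{2\theta}c(s)\,ds-m\mathsf a^2\int_0^\theta e^{-s}c(s)\,ds-\frac{\delta m'}{2\theta^2}\int_0^\theta\!\!\int_0^\theta c(s-s')\,ds\,ds'.$$

As $\theta\to0$ we have $\delta\sim2\mathsf a^2\theta$, so the right side is $\frac12\delta(m'-m)c(0)+o(\delta)$. Hence $c(0)\le q_k$.

**Lower bound on the correlation.** We now move variance to the hotter bath. Two facts about the limit law are needed.

First, $\frac{\tau_k}2\frac d{dt}|y_k|^2=y_k\cdot S-|y_k|^2$, so $\lim C_k=\mathbb Ey_{k,0}^2$. This settles the case $k=1$, since $q_0=0$.

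Second, $\xi_k=g_k-m_ka_ky_k$ is a standard Gaussian field independent of $\mathcal F_{k-1}$. Indeed, up to an error of order $e^{-s}$, $\xi_k(t)$ is independent of the past of $t-s\tau_k$. The slower fields do not move in the time $s\tau_k$, and $s$ is arbitrary.

Let $k\ge2$, and write $a_k=\mathsf a$, $m_k=m$, $m_{k-1}=m'$. Fix $r\in(0,1)$, and put $\delta=r\mathsf a^2$ and $\tilde V=\mathcal T_{m,\mathsf a^2-\delta}V_k$. Consider

$$f(\lambda)=\mathbb E(\mathcal T_{\lambda,\delta}\tilde V)(h_{k-1}),\qquad f(m)=\mathbb EV_{k-1}(h_{k-1}).$$

This function is convex in $\lambda$, by the argument of Auffinger and Chen [14]. The control representation

$$(\mathcal T_{\lambda,\delta}\tilde V)(h)=\sup_{\omega\ \rm adapted}E\Big[\tilde V\Big(h+W_\delta+\lambda\int_0^\delta\omega_s\,ds\Big)-\frac\lambda2\int_0^\delta|\omega_s|^2ds\Big]$$

exhibits it as an average of suprema of convex functions of $\lambda$.

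With an independent standard Gaussian $z$, define

$$g'=\sqrt r\,g_k+\sqrt{1-r}\,z,\qquad g''=\sqrt{1-r}\,g_k-\sqrt r\,z,$$

so that $\mathsf ag_k=\sqrt\delta\,g'+\sqrt{\mathsf a^2-\delta}\,g''$. Let $D'$ be the mean entropy relative to $\gamma$ of $g'$ given $\mathcal F_{k-1}$. Let $D''$ be that of $g''$ given $\mathcal F_{k-1}$ and $g'$. Rotation invariance and the chain rule give $D'+D''=D_k$. Two applications of the variational inequality, followed by (8) and (ii), give

$$f(\lambda)\ge\mathbb EV_k(h_k)-\frac{D'}\lambda-\frac{D''}m=f(m)-\frac{m-\lambda}{\lambda m}D'-o(n).$$

For $m'<\lambda<m$, convexity then implies

$$f(m')-f(m)\ge-\frac{m-m'}{\lambda m}D'-o(n).\tag{19}$$

Given $\mathcal F_{k-1}$, the vector $\sqrt r\,\xi_k+\sqrt{1-r}\,z$ has law $\gamma$. Condition also on $(g_k,\xi_k)$ and use the joint convexity of relative entropy. We obtain

$$D'\le\frac r{2(1-r)}\mathbb E|g_k-\xi_k|^2=\frac{\delta m^2n}{2(1-r)}\,\mathbb Ey_{k,0}^2.\tag{20}$$

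Finally, apply (17) at level $k-1$ with $F_{k-1}=(\mathcal T_{m',\delta}\tilde V)(h_{k-1})$. This moves variance $\delta$ from level $k$ to level $k-1$. Insert (19) and (20), let $n\to\infty$, and then let $\lambda\uparrow m$:

$$-\tfrac12\delta\,w_{k-1}q_{k-1}+o(\delta)\ge-\frac{\delta\,w_{k-1}}{2(1-r)}\,\mathbb Ey_{k,0}^2 .$$

Letting $r\to0$ gives $\lim C_k\ge q_{k-1}$. This proves Theorem 1. ∎

## V. Stochastic stability

Consider a family of regular baths with $\epsilon\to0$ and $\mu\to0$, taking the slow limit first for each member. By (16), the functions $X$ converge in $L^1$ if and only if the static distributions do, and the limits are equal. The identity $d\tilde X/dq=\tilde P$ of [3] therefore holds unconditionally for these perturbations.

Following FMPP, call the system stochastically stable under this family if $\tilde P$ is the overlap distribution $\hat P$ of the unperturbed system, with exact symmetries lifted. For such a system the measured plot gives $\hat P$. This hypothesis concerns the statics only. We do not prove it for the Edwards-Anderson model.

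The plot can be computed without this hypothesis for models of large but finite range. Let $\nu(q)=\sum_{p\ge2,\ p\text{ even}}\beta_p^2q^p$, with all $\beta_p>0$ and $\sum2^p\beta_p^2<\infty$. In (2), let $B$ be a cube of side $\ell$. Let $J_x$ be centered Gaussian with covariance $\nu(Q_B)$, where $Q_B$ is the overlap in $B$. Let $x_\nu$ be the distribution function of the Parisi measure of the mean-field model with covariance $N\nu(Q)$.

**Corollary.** *For every $\delta>0$ there is $\delta'>0$ with the following property. If $\mu\le\delta'$, then for almost every $a$ with $\epsilon\le\delta'$ and all $\ell\ge\ell_0(a,m,\delta)$, the plot of this finite-range model satisfies $\int|X-x_\nu|\,dq\le\delta$.*

*Proof.* We use the Kac-limit comparison of [15], with the cascade present throughout. Tile the torus with cubes $A$ of side $b$. Convexity of $\nu$ gives

$$N\nu(Q)\le\sum_x\nu(Q_{x+B})\le\sum_A|A|\,\nu(Q_A)+O(Nb/\ell).$$

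The three covariances agree on the diagonal. Write $p_N(a)$ for $EV_0(0)/N$ in the mean-field model. Gaussian interpolation and the additivity of $V_0$ give

$$p_{b^d}(a)-O(b/\ell)\le\mathcal P_\ell(a)\le\liminf_Lp_{L^d}(a).$$

Thus $\mathcal P_\ell$ and $p_{L^d}$ have a common convex limit. Almost every $a$ is regular for this limit and for every $\ell$. For such $a$, (13) shows that the $q_k$ converge to their mean-field values as $\ell\to\infty$.

In the mean-field model, $p_N(a)$ is convex in $\beta_p$, with derivative $\beta_p(1-EG^{\otimes2}(Q^p))$. It differs from $p_N(0)$ by at most $\epsilon^2/2$. The limit of $p_N(0)$ is differentiable in $\beta_p$, with derivative $\beta_p(1-\int q^p\,dx_\nu)$ [16]. Hence all even moments converge, and the law of $|Q|$ tends to the Parisi measure as $N\to\infty$ and then $\epsilon\to0$. The convergence is uniform in the other parameters of the bath.

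The proof of Theorem 2 uses the form of $H_0$ only through the convergence in probability of $V_0(0)/N$. In the mean-field model this follows from Gaussian concentration. The mean-field $x_*$ is therefore within $4\mu+o_\epsilon(1)$ of $x_\nu$ in $L^1$. For the finite-range model, Theorem 1 gives $\int|X-x_*|\,dq\le\mu$, and the claim follows. ∎

The range is chosen after $\epsilon$. The corollary therefore does not assert replica symmetry breaking in the unperturbed finite-range model.

## VI. Ultrametricity

Theorem 2 says that the overlap is nearly a function of the depth $\kappa$. Synchronization of this kind was first derived from the Ghirlanda-Guerra identities [17]. For Gaussian Hamiltonians and continuous cascades it has recently been obtained without further perturbation [18,19]. We need a version for finite cascades and arbitrary $H_0$, which we now prove in three steps.

**Concentration of $g_l\cdot S$.** Let $V_k^\lambda$ denote $V_k(h_k)$ computed with $a_l+\lambda$ in place of $a_l$. Then

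$$e^{V_K^\lambda-V_K^0}=\langle e^{\lambda g_l\cdot S}\rangle_K,\qquad e^{m_k(V_{k-1}^\lambda-V_{k-1}^0)}=\big\langle e^{m_k(V_k^\lambda-V_k^0)}\big\rangle_{k-1}.$$

Since $m_1\le m_k$, Jensen's inequality at each level gives

$$\big\langle e^{m_1\lambda g_l\cdot S}\big\rangle\le e^{m_1(V_0^\lambda-V_0^0)}.$$

At regular $a$, Markov's inequality with small $\lambda$ of either sign shows that $g_l\cdot S/N\to a_l\Psi_l$ in probability. The convergence holds in $L^1$, because $\langle|g_l|^2\rangle=N+m_la_l\langle g_l\cdot S\rangle=O(N)$.

Subtract (12) at levels $l$ and $l+1$, after dividing by the strengths and conditioning on $g_1,\dots,g_{l-1}$. For $l=K$, use (12) alone. We obtain, with an error that is $o(N)$ in $L^1$,

$$|M_{l-1}|^2\le\big\langle|M_l|^2\big\rangle_{l-1}=Nq_l+o(N).\tag{21}$$

**A covariance bound.** By induction, (11) gives $\nabla^2V_l\ge m_{l+1}\mathrm{Cov}_l(S)$ as matrices. The Fisher information matrix of $g_l$, given the slower fields, is $I-m_la_l^2\langle\nabla^2V_l\rangle_{l-1}$, and it is nonnegative. Hence

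$$\langle\mathrm{Cov}_l(S)\rangle_{l-1}\le(m_la_l)^{-2}I.\tag{22}$$

Bounds of this type are familiar from stochastic localization [20].

**The overlap.** Take two replicas with $\kappa=k\le K-2$, and write $M^i$ for $M_{k+1}$ in replica $i$. Then

$$S^1\cdot S^2-M^1\cdot M^2=(S^1-M^1)\cdot S^2+M^1\cdot(S^2-M^2).$$

By conditional independence and (22), both terms on the right have mean square $O(N)$. With (21), this gives $E[(Q-q_{k+2})_+\,|\,\kappa=k]\to0$. For $k\ge K-1$ the same statement is trivial.

Also $E[Q\,|\,\kappa=k]\ge q_k-o(1)$. Using $|u|=2u_+-u$, we get

$$\limsup_LE\big[|Q-q_k|\,\big|\,\kappa=k\big]\le2(q_{k+2}-q_k).$$

Multiply by $w_k\le\mu$ and sum over $k$. The sum telescopes to at most $4\mu$, which proves Theorem 2. ∎

Three paths in a tree satisfy $\kappa_{12}\ge\min(\kappa_{13},\kappa_{23})$. Theorem 2 therefore implies

$$\limsup_LE\,G^{\otimes3}\big[(\min(Q_{13},Q_{23})-Q_{12})_+\big]\le12\mu .$$

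The equilibrium measure that the baths probe is thus ultrametric as $\mu\to0$. The levels $q_k$ of its tree interlace the correlations $C_k$ seen on successive time scales. In [3], static ultrametricity was inferred from an assumed dynamical ultrametricity, which is not needed here.

## VII. Summary and comments

For any finite-range Ising system of the form (2), coupled to slow baths of almost any strengths, we have shown the following.

- The global correlation on the $k$-th time scale lies between two consecutive equilibrium overlaps.
- The response on that scale is exactly the value given by the static curve (14).
- The slope of the plot reproduces the cumulative overlap distribution of the perturbed Gibbs measure within $5\mu$ in $L^1$.

These statements hold along every slow sequence. Any given accuracy is therefore reached with time scales that are independent of the volume and of the initial state.

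The result has limits. It gives no estimate of those time scales, which may be very long. It controls the averaged functions (5), and says nothing about the response at lags far from every $\tau_k$. Finally, it does not show that the plot at vanishing drive is that of the freely aging system, as mean-field theory suggests [7].

## Appendix A

We first derive the equations obeyed by the limit law. Let $f\in C_c^\infty(\mathbb R^\Lambda)$ be a function of $g_k$. Let $\phi$ be a smooth, compactly supported function of finitely many slower coordinates. These are coordinates of $J,g_1,\dots,g_{k-1}$, and of $v$ if $v$ is $j$-slow with $j<k$.

Apply Itô's formula to $\phi f$, average over the window, and multiply by $\tau_k$. The endpoints contribute $O(\tau_k/t_{\rm obs})$. The motion of $\phi$ contributes $O(\tau_k/\tau_{k-1})$, or nothing if $k=1$. Hence

$$\mathbb E\Big[\phi\,\big(\Delta f+(m_ka_kS-g_k)\cdot\nabla f\big)\Big]=0.\tag{A1}$$

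The same argument applies to a local function $f$ of the spins, with all fields counted as slower. Let $\sigma$ be the limit law of the spins given $J$, all the $g_k$, and $v$. Almost surely,

$$\sum_x\sigma\big(c_x[f(S^x)-f(S)]\big)=0,\tag{A2}$$

where $S^x$ is $S$ with the spin at $x$ reversed.

We show that $\sigma$ is a Gibbs measure by the method of [11]. The rates are positive, so (A2) implies that the marginal $\sigma_\Lambda$ is positive. Choose $f=\log\sigma_\Lambda+\mathcal H_\Lambda$, where $\mathcal H_\Lambda$ collects the terms of $\beta H_0-h_K\cdot S$ that lie inside $\Lambda$.

Call $x$ interior if every term containing it lies in $\Lambda$. An interior site contributes $-I(\Lambda,x)$ to (A2), where

$$I(\Lambda,x)=\frac12\sum_{S_\Lambda}\big[j(S)-j(S^x)\big]\log\frac{j(S)}{j(S^x)}\ge0,\qquad j=c_x\sigma_\Lambda .$$

Since $\log s\le s$ and $c_x\le1$, any other site of $\Lambda$ contributes at most $1+\max_S|\mathcal H_\Lambda(S^x)-\mathcal H_\Lambda(S)|$. This has bounded mean. Therefore $\sum_{x\ \rm interior}\mathbb EI(\Lambda,x)=O(|\partial\Lambda|)$.

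By the log-sum inequality, $I(\Lambda,x)$ increases with $\Lambda$. If $\mathbb EI(\Lambda_0,0)>0$ for some $\Lambda_0$, translation invariance would make the sum proportional to the volume. So every $I$ vanishes. This is detailed balance, which identifies the conditional probabilities of $\sigma$ as Gibbsian.

Given also the spins outside $\Lambda$, the mean of $S_\Lambda$ is thus the gradient of a convex log-partition function with boundary terms. That function differs from $V_K^\Lambda$ by at most the sum of the $\|J_x\|_\infty$ crossing the boundary. Its gradient is therefore a $\rho$-slope of $V_K^\Lambda$, with $\rho$ equal to twice this sum. Averages of $\rho$-slopes at the same point are $\rho$-slopes. This proves (i) for $k=K$.

## Appendix B

We pass from level $k$ to level $k-1$. Write $g,m,a$ for $g_k,m_k,a_k$, and $n=|\Lambda|$. Let $\mathcal G$ be $\mathcal F_{k-1}$, possibly enlarged by a $j$-slow field with $j<k$. The induction hypothesis is that $\mathbb E[S_\Lambda|\mathcal G,g]$ is a $\rho$-slope of $V_k^\Lambda$ at $h_k$, with $\rho=\rho(J)$ and $E\rho=o(n)$.

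Let $p$ be the law of $g_\Lambda$ given $\mathcal G$, and put

$$\Phi(g)=mV_k^\Lambda(h_{k-1}+ag),\qquad b(g)=ma\,\mathbb E[S_\Lambda|\mathcal G,g_\Lambda=g].$$

Then $b(g)$ is a $\rho$-slope of $\Phi$ at $g$, for $p$-almost every $g$. All components of $b$ and $\nabla\Phi$ are bounded by $a$. By (A1), $p$ solves the stationary Fokker-Planck equation with drift $b(g)-g$.

We use two published results.

- **Regularity** [21, Chaps. 1 and 3]. Suppose a probability measure solves the stationary equation for $\Delta+\mathbf b\cdot\nabla$, with $\mathbf b$ locally bounded and square integrable. Then it has a positive continuous density $\varrho\in W^{1,2}_{\rm loc}$. Moreover, $\nabla\log\varrho$ is the orthogonal projection of $\mathbf b$ onto the closure of $\{\nabla f:f\in C_c^\infty\}$ in $L^2(\varrho)$.
- **Superposition** [22, Theorem 8.2.1]. If $u\in L^2(p)$ and $\mathrm{div}(up)=0$, there is a random absolutely continuous path $(Z_s)_{0\le s\le1}$ with $\dot Z=u(Z)$, whose law at every time is $p$.

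By the first result, $p=e^U\gamma$. The field $g=\nabla|g|^2/2$ lies in the closure of the gradients, so $\nabla U$ is the projection of $b$. Set $u^\Lambda=b-\nabla U$, and let $\|\cdot\|$ be the norm of $L^2(p;\mathbb R^\Lambda)$. Then

$$\mathrm{div}(u^\Lambda p)=0,\qquad\int b\cdot u^\Lambda\,dp=\|u^\Lambda\|^2\le\|b\|^2\le a^2n.\tag{B1}$$

**The current is nearly local.** Integration by parts against test functions of $g_\Lambda$ shows that

$$u_x^\Lambda=\mathbb E[u_x^{\Lambda'}|\mathcal G,g_\Lambda],\qquad x\in\Lambda\subset\Lambda'.$$

Thus $\mathbb E(u_0^\Lambda)^2$ increases with $\Lambda$ to a limit $e$. Translation invariance gives $n^{-1}\mathbb E\|u^\Lambda\|^2\to e$, so $e\le a^2$.

Fix $\delta>0$, and choose a cube $\Lambda_0$ with $\mathbb E(u_0^{\Lambda_0})^2\ge e-\delta^2$. For every $\Lambda\supset\Lambda_0$, $u_0^\Lambda$ is then within $\delta$ of $u_0^{\Lambda_0}$ in $L^2$. Approximate $u_0^{\Lambda_0}$ within $\delta$ by a bounded function $\psi_0$ of $g_{\Lambda_0}$ and the variables generating $\mathcal G$, with a deterministic Lipschitz constant in $g$.

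Let $\psi_x$ be the translate of $\psi_0$ when $x+\Lambda_0\subset\Lambda$, and zero otherwise. The map $\psi:\mathbb R^\Lambda\to\mathbb R^\Lambda$ has a Lipschitz constant $A_\delta$ independent of $\Lambda$, and

$$\limsup_nn^{-1}\mathbb E\|u^\Lambda-\psi\|^2\le4\delta^2.\tag{B2}$$

**The current vanishes.** Condition on $\mathcal G$, and let $Z$ be the path associated with $u=u^\Lambda$. Its law does not change in time, and $b$ is a $\rho$-slope. Hence

$$0=E[\Phi(Z_s)-\Phi(Z_0)]\ge\int_0^sE[b(Z_0)\cdot u(Z_r)]\,dr-\rho .$$

The $L^2$ norm of $u(Z_r)-u(Z_0)$ is at most $2\|u-\psi\|+A_\delta r\|u\|$. With (B1), this gives

$$\|u\|^2\le\rho/s+2a\sqrt n\,\|u-\psi\|+A_\delta sa^2n .$$

Take the expectation, divide by $n$, and use (B2). As $n\to\infty$ we find $e\le4a\delta+A_\delta sa^2$. Let $s\to0$ and then $\delta\to0$. It follows that $e=0$, so $\nabla U=b$ in every cube.

**There is no metastability.** Since $p$ has a positive density, $\nabla U$ is a $\rho$-slope of $\Phi$ at Lebesgue-almost every point, including points that are very unlikely under $p$. In particular, $U$ is Lipschitz.

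For $g,g'\in\mathbb R^\Lambda$, let $\varphi(s)=\Phi(g+s(g'-g))$. Its Lipschitz constant is at most $\lambda=a\|g'-g\|_1$. For almost every pair $(g,g')$, almost every $s$, and all $r>0$,

$$\frac d{ds}U(g+s(g'-g))\le\frac{\varphi(s+r)-\varphi(s)+\rho}r .$$

Integrating over $[0,1]$ gives $U(g')-U(g)\le\Phi(g')-\Phi(g)+\lambda r+\rho/r$. Optimize over $r$, exchange $g$ and $g'$, and extend by continuity:

$$\big|(U-\Phi)(g')-(U-\Phi)(g)\big|\le2\sqrt{a\rho\,\|g'-g\|_1}.\tag{B3}$$

Let $p^*\propto e^\Phi\gamma$. Under both $p$ and $p^*$, integration by parts gives $Eg_x^2\le1+aE|g_x|$, and hence $E|g_x|\le1+a$. Integrating (B3) against $p\otimes p^*$, we obtain

$$D(p\|p^*)+D(p^*\|p)=\int(U-\Phi)\,d(p-p^*)\le2\sqrt{2a(1+a)n\rho}\equiv\rho'.$$

By Jensen's inequality, $E\rho'=o(n)$. This proves (ii) at level $k$.

Finally, (8) and the induction hypothesis give, for every $h'$,

$$\begin{aligned}V_{k-1}^\Lambda(h_{k-1}+h')&\ge\int V_k^\Lambda(h_{k-1}+h'+ag)\,p(dg)-\frac1mD(p\|\gamma)\\&\ge V_{k-1}^\Lambda(h_{k-1})+\mathbb E[S_\Lambda|\mathcal G]\cdot h'-\rho-\frac{\rho'}m .\end{aligned}$$

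This is (i) at level $k-1$. After $K$ steps the error still has mean $o(n)$, which proves the Proposition. ∎
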